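\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Vdeg}{V_{\rm deg}}
\newcommand{\Lloc}{L^1_{\rm loc}}
\newcommand{\ddc}{{\rm dd}^c}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Chromatic Zeros and Equidistribution on Parameter Space Without Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
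Chio and Roeder proved that the chromatic zeros of a hierarchical lattice have a limiting measure when the generating graph is $2$-connected. They derived this from an equidistribution theorem for the solutions of $f_\lambda^n(a(\lambda))=b(\lambda)$ in an algebraic family of rational maps over $\Qbar$. Their proof uses Roth's theorem, through a theorem of Silverman, and the Dujardin--Favre classification of passive points.

We give a short proof that uses neither. The main tool is a first order differential equation of low degree, found by counting dimensions, for a branch of $f_\lambda^{-m}(b(\lambda))$. The proof works over $\C$, applies to all holomorphic families in which $a$ is active, and gives a limiting measure for every connected generating graph.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives elementary proofs of the convergence theorems of Chio and Roeder \cite{CR}, under weaker hypotheses. We state the result on graphs in Section~\ref{sec:introchrom} and the dynamical results behind it in Section~\ref{sec:introequi}.

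\subsection{Chromatic zeros on hierarchical lattices}\label{sec:introchrom}
Let $\Gamma$ be a finite simple graph with at least three vertices, two of which are marked and are exchanged by an automorphism. Let $\Gamma_0$ be a single edge with both ends marked. To form $\Gamma_{n+1}$, substitute a copy of $\Gamma_n$ for every edge of $\Gamma$, attach each copy by its marked vertices, and keep the marks of $\Gamma$. The sequence $\{\Gamma_n\}$ is the \emph{hierarchical lattice} generated by $\Gamma$.

The \emph{chromatic polynomial} $\mathcal P_n(q)$ counts the proper $q$-colorings of $\Gamma_n$. It is monic, and its degree is the number $N_n$ of vertices of $\Gamma_n$. Counting zeros with multiplicity, put
\[
\mu_n:=\frac1{N_n}\sum_{\mathcal P_n(q)=0}\delta_q .
\]

\begin{THMA}
If $\Gamma$ is connected, then $\mu_n$ converges weakly to a probability measure $\mu$ on $\C$.
\end{THMA}

For $2$-connected $\Gamma$, the existence of the limit is \cite[Theorem A]{CR}.

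\subsection{Equidistribution in parameter space}\label{sec:introequi}
Let $f:\Lambda\times\PP^1\to\PP^1$ be a holomorphic family of rational maps $f_\lambda$ of degree $d\ge2$ over a connected complex manifold $\Lambda$. Let $a,b:\Lambda\to\PP^1$ be holomorphic maps, called \emph{marked points}, and write
\[
a_n(\lambda):=f_\lambda^n(a(\lambda)).
\]
The \emph{activity current} of $a$ is $T_a:=\lim d^{-n}a_n^*\omega$, where $\omega$ is the Fubini--Study form of mass one. It is nonzero exactly when $a$ is active somewhere, that is, when $\{a_n\}$ is not a normal family \cite{DeM1}. We use the two hypotheses of \cite{CR}:
\begin{enumerate}
\item[(i)] $a_n\not\equiv b$ for every $n$;
\item[(ii)] for some $\lambda$, the point $b(\lambda)$ is not exceptional for $f_\lambda$.
\end{enumerate}
Below, $\dist\le1$ is the chordal distance.

\begin{THMB}
Let $f$ be a holomorphic family with marked points $a,b$ satisfying {\rm(i)} and {\rm(ii)}. If $T_a\ne0$, then on $\Lambda$
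\[
d^{-n}\log\dist(a_n,b)\to0\ \text{ in }\Lloc
\qquad\text{and}\qquad d^{-n}[a_n=b]\to T_a .
\]
\end{THMB}

Now let $V$ be a connected complex projective manifold. An \emph{algebraic family} with marked points consists of rational maps $f:V\times\PP^1\dashrightarrow\PP^1$ and $a,b:V\dashrightarrow\PP^1$ that restrict to a holomorphic family with marked points over the complement of a hypersurface $\Vdeg$. Near any point of $V$ we can write $f$, $a$ and $b$ in homogeneous coordinates as $\tilde f$, $A$ and $B$, each without a common factor. The local equations
\[
\tilde f^n_\lambda(A(\lambda))\wedge B(\lambda)=0,
\qquad\text{where }(z,w)\wedge(z',w'):=zw'-wz',
\]
define a divisor $D_n$ on $V$, which equals $(a_n=b)$ off $\Vdeg$. The current $T_a$ has a natural extension $\tilde T_a$ to $V$, recalled in Section~\ref{sec:lifts}.

\begin{THMC}
Let $f$ be an algebraic family of degree $d\ge2$ with marked points $a,b$ satisfying {\rm(i)} and {\rm(ii)}. Then $d^{-n}[D_n]\to\tilde T_a$ on all of $V$. In particular, $d^{-n}[a_n=b]\to T_a$ on $V\setminus\Vdeg$.
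\end{THMC}

Theorems C and C$'$ of \cite{CR} are the case in which $V,f,a,b$ are defined over $\Qbar$; see Remark~\ref{rmk:pullback} for the notation used there.

\subsection{Earlier work and the origin of the method}
Dujardin and Favre \cite[Theorem 4.2]{DF} proved equidistribution of the parameters at which a marked critical point is preperiodic, under a hypothesis on the parameter space. Okuyama \cite{Ok} removed that hypothesis for periodic critical points. As in \cite{DF} and \cite{CR}, we use compactness of plurisubharmonic functions to reduce the problem to excluding an estimate
\begin{equation}\label{eq:close}
\dist(a_n,b)\le e^{-cd^n}\quad\text{on an open set, for infinitely many $n$}.
\end{equation}

Chio and Roeder exclude \eqref{eq:close} one parameter at a time. They use the classification of passive points from \cite{DF} to find an algebraic parameter at which Silverman's theorem \cite[Theorem E]{Sil} applies. That theorem rests on Roth's theorem. (For active points over $\PP^1$ they give a second argument, in which results on heights replace the classification.) Their Theorem A also uses the irreducibility of the Tutte polynomial \cite{MMN}. We need none of these results. The gain comes from the fact that \eqref{eq:close} holds on an open set, so that it can be differentiated.

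Two ideas in our argument are borrowed. The first is to improve an approximation by pulling it back under an iterate. This is due to Siegel and is used in \cite{Sil,ST}. The second is to bound rational approximations to an algebraic function by means of a differential equation that it satisfies. This is the method of Kolchin, Osgood and Schmidt \cite{Ko,Os1,Sch}. Differential polynomials play a similar role in Nevanlinna theory with moving targets \cite{Os2,St}. What we add is a local form of this method, Proposition~\ref{prop:approx}, in which activity supplies the required nonvanishing. That step is an analogue of Eremenko's theorem that the rational solutions of a first order algebraic differential equation have bounded degree \cite{Er}. These works are cited for credit only, and the proofs below do not depend on them.

\subsection{Structure of the paper}
Section~\ref{sec:basics} fixes notation and lists the textbook facts we use. Theorem B is proved in Section~\ref{sec:B} and Theorem C in Section~\ref{sec:C}. Section~\ref{sec:renorm} recalls the renormalization of colorings, Section~\ref{sec:A} proves Theorem A, and Section~\ref{sec:ex} gives examples.

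\section{Background on Activity Currents}\label{sec:basics}

\subsection{Plurisubharmonic functions}
We set $\ddc=\frac i\pi\partial\bar\partial$, so that $\ddc\log|g|=[g=0]$. We use the following facts about plurisubharmonic (PSH) functions; see \cite[Theorem 4.1.9]{Ho} and \cite[Chapters I and III]{Dem}.
\begin{enumerate}
\item[(P1)] Let $u_n$ be PSH on a domain and locally uniformly bounded above. Either $u_n\to-\infty$ locally uniformly, or a subsequence converges in $\Lloc$ to a PSH function $u$. Along such a subsequence, $\limsup\max_K(u_n-g)\le\max_K(u-g)$ for every compact $K$ and continuous $g$.
\item[(P2)] If $u$ is PSH and locally bounded, then $\ddc u$ has no mass on proper analytic subsets.
\item[(P3)] A PSH function on the complement of a proper analytic subset extends to a PSH function if it is locally bounded above near that subset.
\end{enumerate}

\subsection{Lifts and potentials}\label{sec:lifts}
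The following standard construction \cite{DeM1,DF,CR} applies to both kinds of families. On a small coordinate ball $\Omega$, choose holomorphic lifts $A,B:\Omega\to\C^2$ of $a,b$. Also choose a lift $\tilde f_\lambda:\C^2\to\C^2$, given by two forms of degree $d$ with holomorphic coefficients. We require that the coefficients of each lift have no common factor. Each lift is then unique up to a nonvanishing holomorphic factor. For a holomorphic family, $A$, $B$ and the resultant $\Res\tilde f_\lambda$ never vanish. For an algebraic family they vanish only on $\Vdeg$.

The monomials $z^{2d-1}$ and $w^{2d-1}$, multiplied by $\Res\tilde f$, lie in the ideal generated by the two components of $\tilde f$. So, after shrinking $\Omega$ and scaling $\tilde f$ by a constant,
\begin{equation}\label{eq:res}
r(\lambda)\|Z\|^d\le\|\tilde f_\lambda(Z)\|\le\|Z\|^d
\qquad(\lambda\in\Omega,\ Z\in\C^2),
\end{equation}
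where $r$ is a positive constant times $|\Res\tilde f|$. Put
\[
A_n=(P_n,Q_n):=\tilde f^n(A),\qquad H_n:=d^{-n}\log\|A_n\|,\qquad u_n:=d^{-n}\log|A_n\wedge B|.
\]
By \eqref{eq:res}, $H_n+d^{-n-1}\log r\le H_{n+1}\le H_n$. Hence $H_n$ decreases to a PSH function $H$, and wherever $r$ and $A$ are nonzero,
\begin{equation}\label{eq:H}
0\le d^n(H_n-H)\le-\log r .
\end{equation}
On that set $H$ is continuous and the convergence is locally uniform. A change of lifts adds a pluriharmonic function to $H$, so $\ddc H$ is globally defined. It is $T_a$ for a holomorphic family, and it is by definition $\tilde T_a$ for an algebraic family.

Under hypothesis (i), the functions $u_n$ are PSH and $\ddc u_n$ is the current whose limit we seek. They are locally uniformly bounded above, because
\begin{equation}\label{eq:un}
u_n=d^{-n}\log\dist(a_n,b)+H_n+d^{-n}\log\|B\|.
\end{equation}

Finally, any smooth $(1,1)$-form on $\PP^1$ of integral one can be written $\omega'=\omega+\ddc\chi$ with $\chi$ smooth. For a holomorphic family this gives
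\begin{equation}\label{eq:anyform}
d^{-n}a_n^*\omega'=\ddc\big(H_n+d^{-n}\chi\circ a_n\big)\to T_a .
\end{equation}

\subsection{Exceptional points}
A point $z$ is \emph{exceptional} for a rational map $g$ of degree $d\geq 2$ if its backward orbit is finite. It is classical that this is equivalent to $g^{-2}(z)=\{z\}$, and that the exceptional set is completely invariant \cite[\S4]{Mi}. Thus $b(\lambda)$ is exceptional exactly when the forms $\tilde f_\lambda^2(Z)\wedge B$ and $(Z\wedge B)^{d^2}$ are proportional. This is an analytic condition on $\lambda$, so under (ii) it fails on a dense set. The next lemma is also standard.

\begin{lemma}\label{lem:mult}
If $z$ is not exceptional for $g$, then the local degree of $g^{3j}$ at each point of $g^{-3j}(z)$ is at most $(d^3-1)^j$.
\end{lemma}

\begin{proof}
Suppose $g^{-3}(z)$ is a single point. Then each of $g^{-1}(z)$, $g^{-2}(z)$, $g^{-3}(z)$ is a single point at which $g$ has local degree $d$. By the Riemann--Hurwitz formula two of them coincide, so the backward orbit of $z$ is finite, a contradiction. This proves the case $j=1$. The general case follows because local degrees multiply and preimages of $z$ are not exceptional.
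\end{proof}

\section{Proof of Theorem B}\label{sec:B}

Throughout this section $f$ is a holomorphic family. Except in the deduction of Theorem B, we work on a fixed ball $\Omega\subset\C^k$, as in Section~\ref{sec:lifts}, that meets $\supp T_a$.

\subsection{Strategy}
The theorem follows from the next statement.

\begin{proposition}\label{prop:far}
Assume {\rm(ii)}. There are no ball $U\Subset\Omega$ and constant $c>0$ such that $\dist(a_n,b)\le e^{-cd^n}$ on $U$ for infinitely many $n$.
\end{proposition}

\begin{proof}[Proof of Theorem B]
Let $h_n:=d^{-n}\log\dist(a_n,b)\le0$. By \eqref{eq:un}, locally $h_n=u_n-H+o(1)$ with a locally uniform error. By Proposition~\ref{prop:far}, no subsequence tends to $-\infty$ locally uniformly on a ball that meets $\supp T_a$. By (P1) and the connectedness of $\Lambda$, the sequence $h_n$ is therefore relatively compact in $\Lloc(\Lambda)$. Let $h\le0$ be the limit of a subsequence, represented so that $h+H$ is PSH on each ball.

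Suppose $h$ is negative at some point of a ball $\Omega$ meeting $\supp T_a$. By upper semicontinuity, $h\le-2c<0$ on a small closed ball $\overline U\subset\Omega$. By (P1), $h_n\le-c$ on $U$ for infinitely many $n$, contrary to Proposition~\ref{prop:far}.

So $h=0$ in a neighborhood of $\supp T_a$. Outside $\supp T_a$ the function $H$ is pluriharmonic, so $h$ is PSH there. Hence $h$ is PSH on $\Lambda$ and attains its maximum $0$, which forces $h\equiv0$. Thus $h_n\to0$ and $u_n\to H$ in $\Lloc$. Applying $\ddc$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:far}}
Let $\K$ be the field of fractions of the ring $\OO(\Omega)$ of holomorphic functions on $\Omega$. We regard $a_n=P_n/Q_n$ as taking values in $\C\cup\{\infty\}$. The following bound is proved in Section~\ref{sec:approx}.

\begin{proposition}\label{prop:approx}
For each ball $U\Subset\Omega$ there is a constant $C>0$ with the following property. Let $U'\subset U$ be a connected open set of full measure in $U$, and let $\beta\in\OO(U')$ be algebraic of degree $\delta$ over $\K$. Suppose that $\tau>0$ and that, along some subsequence,
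\[
a_n-\beta=O\big(e^{-\tau d^n}\big)\quad\text{locally uniformly on }U'.
\]
Then $\tau\le C\sqrt\delta$.
\end{proposition}

Pulling \eqref{eq:close} back under an iterate will produce approximations with $\tau\geq c\delta$ and $\tau$ arbitrarily large, which this bound forbids.

\begin{proof}[Proof of Proposition \ref{prop:far}]
Suppose that $U$ and $c$ exist. Choose $\lambda_*\in U$ such that $b(\lambda_*)$ is not exceptional for $f_{\lambda_*}$. Its backward orbit is countable, so after a rotation of the sphere we may assume that this orbit omits $\infty$. Let $C$ be given by Proposition~\ref{prop:approx}.

Fix $m=3j$. The polynomial
\[
E(\lambda,y):=\tilde f_\lambda^m(y,1)\wedge B(\lambda)=\ell(\lambda)y^{d^m}+\cdots
\]
describes the solutions of $f_\lambda^m(y)=b(\lambda)$, and $\ell(\lambda_*)\ne0$. Put $U_0:=U\setminus\{\ell=0\}$. By assumption and \eqref{eq:res}, for infinitely many $n$ we have on $U$
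\[
\frac{|\tilde f^m(A_n)\wedge B|}{\|A_n\|^{d^m}}\le\|B\|\dist(a_{n+m},b)\le\|B\|\,e^{-cd^{n+m}} .
\]
On a compact subset of $U_0$, the left side is bounded below at the points where $a_n$ is sufficiently close to $\infty$. So, as $n\to\infty$ through these values, $a_n$ stays locally uniformly bounded on $U_0$, and
\begin{equation}\label{eq:Esmall}
E(\lambda,a_n)=O\big(e^{-cd^{n+m}}\big)\quad\text{locally uniformly on }U_0 .
\end{equation}
By Montel's theorem, a subsequence of these $a_n$ converges locally uniformly to some $\beta\in\OO(U_0)$, and $E(\lambda,\beta)\equiv0$. Write
\[
E=(y-\beta)^sG,\qquad s\geq 1,\quad G\in\OO(U_0)[y],\quad G(\lambda,\beta)\not\equiv0,
\]
and let $U'$ be $U_0$ with the zeros of $G(\lambda,\beta)$ removed. This set is connected and has full measure in $U$. By \eqref{eq:Esmall}, the hypothesis of Proposition~\ref{prop:approx} holds with $\tau=cd^m/s$.

The minimal polynomial of $\beta$ over $\K$ has simple roots, so its $s$-th power divides $E$. Therefore $\delta\le d^m/s$, and Proposition~\ref{prop:approx} gives
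\[
c\,d^m/s\le C\sqrt{d^m/s},\qquad\text{that is,}\qquad s\ge(c/C)^2d^{3j}.
\]
On the other hand, $\lambda_*\in U_0$ and $f_{\lambda_*}^m$ has local degree at least $s$ at $\beta(\lambda_*)$. So $s\le(d^3-1)^j$ by Lemma~\ref{lem:mult}. Since $C$ does not depend on $j$, this is impossible for large $j$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:approx}}\label{sec:approx}
The positive current $T_a$ is nonzero on $\Omega$, so one of its diagonal coefficients is a nonzero positive measure. We may assume that this is the coefficient $\nu$ of $i\,{\rm d}\lambda_1\wedge{\rm d}\bar\lambda_1$. From now on a prime on a function denotes $\partial/\partial\lambda_1$. Fix balls
\[
U\subset\Omega_1\Subset\Omega_2\Subset\Omega\qquad\text{with }\nu(\Omega_1)>0 .
\]
We first show that the functions $a_n$ stay away from solving any fixed first order equation.

\begin{lemma}\label{lem:nonzero}
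Let $W\in\OO(\Omega)[y,p]$ be nonzero. There is an $\varepsilon>0$ such that for every large $n$ some $\lambda_n\in\Omega_1$ satisfies
\[
|a_n(\lambda_n)|\le1\qquad\text{and}\qquad\big|W\big(\lambda_n,a_n(\lambda_n),a_n'(\lambda_n)\big)\big|\ge\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $W_0(\lambda,y)$ be the leading coefficient of $W$ as a polynomial in $p$. By (P2), the set of $\lambda$ with $W_0(\lambda,\cdot)\equiv0$ has $\nu$-measure zero. So $W_0$ is nonzero at some $(\lambda_0,y_0)$ with $\lambda_0\in\Omega_1\cap\supp\nu$ and $|y_0|<1$. Hence there are neighborhoods $N\subset\Omega_1$ of $\lambda_0$ and $\Delta\subset\{|y|<1\}$ of $y_0$, and constants $\varepsilon,p_0>0$, such that
\[
|W(\lambda,y,p)|\ge\varepsilon\qquad\text{for }\lambda\in N,\ y\in\Delta,\ |p|\ge p_0 .
\]
Apply \eqref{eq:anyform} to a form $\rho(y)\,i\,{\rm d}y\wedge{\rm d}\bar y$ of integral one, with $\rho\ge0$ smooth and supported in $\Delta$. It shows that $d^{-n}\rho(a_n)|a_n'|^2\to\nu$ as distributions. Since $\nu(N)>0$, we get $\sup_N\rho(a_n)|a_n'|^2\to\infty$. So for large $n$ there is a point of $N$ at which $a_n\in\Delta$ and $|a_n'|\ge p_0$.
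\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
We begin with the constants, which do not depend on $\beta$. The functions $H_n$ are locally uniformly bounded on $\Omega$. Together with Cauchy's estimates, this gives an $M>0$ such that for all $n$
\[
e^{-Md^n}\le\|A_n\|\le e^{Md^n}\quad\text{and}\quad\|A_n'\|\le e^{Md^n}\qquad\text{on }\Omega_2 .
\]
By (P1), the PSH functions $v$ on $\Omega_2$ that satisfy
\begin{equation}\label{eq:class}
\sup_{\Omega_2}v\le4M\qquad\text{and}\qquad\sup_{\Omega_1}v\ge-4M
\end{equation}
form a relatively compact subset of $\Lloc(\Omega_2)$. So there is an $M'>0$ such that each of them has mean value at least $-M'$ on $U$.

Now let $\beta$ be given and put $L:=\lfloor\sqrt\delta\rfloor$. Differentiating the minimal equation of $\beta$ shows that $\beta'\in\K(\beta)$. This field has dimension $\delta<(L+1)^2$ over $\K$, so the products $\beta^i(\beta')^j$ with $0\le i,j\le L$ are linearly dependent over $\K$. Clearing denominators, we obtain a nonzero polynomial
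\[
W=\sum_{0\le i,j\le L}c_{ij}(\lambda)\,y^ip^j,\qquad c_{ij}\in\OO(\Omega),\qquad\text{with }W(\lambda,\beta,\beta')\equiv0 .
\]
The function
\[
\Phi_n:=Q_n^{3L}\,W(\lambda,a_n,a_n')=\sum_{i,j}c_{ij}\,P_n^i\,Q_n^{3L-i-2j}\,(P_n'Q_n-P_nQ_n')^j
\]
is holomorphic on all of $\Omega$. Put $v_n:=(Ld^n)^{-1}\log|\Phi_n|$.

As $\Phi_n$ is a fixed form of degree $3L$ in $P_n,Q_n,P_n',Q_n'$, we have $v_n\le3M+o(1)$ uniformly on $\Omega_2$. At the point $\lambda_n$ of Lemma~\ref{lem:nonzero} we have $|Q_n|\ge\|A_n\|/\sqrt2$, so $v_n(\lambda_n)\ge-3M-o(1)$. Thus, for large $n$, the function $v_n$ is PSH and satisfies \eqref{eq:class}. Its mean value on $U$ is therefore at least $-M'$.

Along the given subsequence, Cauchy's estimates yield $a_n'-\beta'=O(e^{-\tau d^n})$ at each point of $U'$. Since $W(\lambda,\beta,\beta')=0$, it follows that $W(\lambda,a_n,a_n')=O(e^{-\tau d^n})$ at each such point. Hence
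\[
\limsup v_n\le3M-\tau/L\qquad\text{almost everywhere on }U .
\]
Fatou's lemma, applied to $4M-v_n\ge0$, now gives $-M'\le3M-\tau/L$. Therefore $\tau\le(3M+M')\sqrt\delta$.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

Let $\Lambda:=V\setminus\Vdeg$, which is connected, and let $\Omega\subset V$ be any ball as in Section~\ref{sec:lifts}.

\subsection{The active case}
Suppose $T_a\ne0$ on $\Lambda$. By Theorem B and \eqref{eq:un}, $u_n\to H$ in $\Lloc(\Omega\setminus\Vdeg)$. The $u_n$ are PSH and locally uniformly bounded above on $\Omega$. So by (P1) they form a relatively compact sequence in $\Lloc(\Omega)$, and every cluster value equals $H$ almost everywhere. Thus $u_n\to H$ in $\Lloc(\Omega)$, and $d^{-n}[D_n]\to\tilde T_a$.

\subsection{The passive case}
Suppose $T_a=0$ on $\Lambda$. Here a mass estimate suffices; compare the bound on degrees of passive points in \cite{DeM2}. The currents $\ddc\log r$ on the balls $\Omega$ glue to a current $R$ on $V$. The current
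\[
S_n:=[D_n]-d^n\tilde T_a+R
\]
has the local potential $\sigma_n:=\log|A_n\wedge B|-d^nH+\log r$. Write
\[
\sigma_n=\log\dist(a_n,b)+\psi_n,\qquad\psi_n:=d^n(H_n-H)+\log r+\log\|B\| .
\]
By \eqref{eq:H}, off $\Vdeg$ we have
\begin{equation}\label{eq:psi}
\log r+\log\|B\|\le\psi_n\le\log\|B\| .
\end{equation}
In particular $\sigma_n\le\log\|B\|$. Moreover, $\sigma_n$ is PSH off $\Vdeg$, since $H$ is pluriharmonic there. By (P3), $S_n$ is a positive current on $V$.

Let $\eta$ be a K\"ahler form on $V$ and let $k=\dim V$. The mass of $S_n$ is $\langle S_n,\eta^{k-1}\rangle$. Since $\log\dist(a_n,b)$ is an integrable function on the compact manifold $V$ and $\eta$ is closed, this mass equals
\[
\big\langle S_n-\ddc\log\dist(a_n,b),\ \eta^{k-1}\big\rangle .
\]
The current in this pairing is locally $\ddc\psi_n$, and $\psi_n$ is bounded in $\Lloc(\Omega)$ by \eqref{eq:psi}. A finite partition of unity then shows that the mass of $S_n$ is bounded independently of $n$. Therefore
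\[
d^{-n}[D_n]-\tilde T_a=d^{-n}(S_n-R)\to0 .
\]
This completes the proof of Theorem C. \qed

\begin{remark}\label{rmk:pullback}
Theorem C$'$ of \cite{CR} is stated for the currents
\[
(\pi_1)_*\big(d^{-n}(F^n)^*[z=b]\wedge[z=a]\big),\qquad F(\lambda,z)=(\lambda,f_\lambda(z)),
\]
which are identified in its proof with $d^{-n}[D_n]$. One might instead put $F^n$ in lowest terms before pulling back. This replaces $D_n$ by $D_n-K_n$, where $K_n$ is the largest divisor on which all coefficients of $\tilde f^n$ vanish. The divisor $K_n$ is supported on $\Vdeg$, and $dK_n\le K_{n+1}$ and $K_n\le D_n$. So $d^{-n}[K_n]$ is increasing with bounded mass, and it converges. Under either convention, then, the currents converge on $V$ and the limit equals $T_a$ off $\Vdeg$.
\end{remark}

\section{Colorings and Migdal--Kadanoff Renormalization}\label{sec:renorm}

We recall the classical recursion for hierarchical lattices; see \cite{DDI,CR}. Let $\Gamma$ be connected, with $v\ge3$ vertices and $d\ge2$ edges. Then $\Gamma_n$ has $d^n$ edges. Also $N_0=2$ and $N_{n+1}=v+d(N_n-2)$, so
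\begin{equation}\label{eq:alpha}
d^n/N_n\to\alpha:=(d-1)/(v-2).
\end{equation}

Let $q\ge2$ be an integer. For a map $\sigma$ from the vertices of $\Gamma$ to $\{1,\dots,q\}$, let $\mathcal E(\sigma)$ be the number of edges whose ends have the same color. Let $X_q(z,w)$ be the sum of $z^{\mathcal E(\sigma)}w^{d-\mathcal E(\sigma)}$ over the $\sigma$ that color the marked vertices $(1,1)$. Let $Y_q(z,w)$ be the same sum over the $\sigma$ that color them $(1,2)$. Grouping the $\sigma$ by their partitions into color classes shows that $X_q$ and $Y_q$ are polynomials in $q$. Put
\[
\tilde f_q:=(X_q,Y_q),\qquad A:=(0,1),\qquad B:=(1-q,1),\qquad A_n:=\tilde f_q^n(A).
\]

The two coordinates of $A_n$ count the proper colorings of $\Gamma_n$ whose marked vertices are colored $(1,1)$ and $(1,2)$, respectively. This is clear for $n=0$. For the inductive step, color the vertices of $\Gamma$ first, and then color the $d$ copies of $\Gamma_n$ independently. Summing over the colors of the marked vertices gives the polynomial identity
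\begin{equation}\label{eq:chrom}
\mathcal P_n(q)=q\,(A_n\wedge B).
\end{equation}
In the same way, the Potts partition function $\sum_\sigma y^{\mathcal E(\sigma)}$ of $\Gamma$ equals $q\,\mathcal Z(q,y)$, where
\[
\mathcal Z(q,y):=\tilde f_q(y,1)\wedge B .
\]
Since $\Gamma$ is connected, only constant maps $\sigma$ have $\mathcal E(\sigma)=d$. Hence $X_q(y,1)$ and $\mathcal Z(q,y)$ are monic of degree $d$ in $y$. Counting all maps $\sigma$ gives $\mathcal Z(q,1)=q^{v-1}$.

\section{Proof of Theorem A}\label{sec:A}

First we check that no mass escapes to infinity. The inclusion--exclusion expansion of $\mathcal P_n$ has one term $\pm q^j$ for each set of edges, so $|\mathcal P_n|\le2^{d^n}$ on the unit circle. By Jensen's formula,
\[
\int\log^+|q|\,{\rm d}\mu_n\le(d^n/N_n)\log2 ,
\]
which is bounded by \eqref{eq:alpha}. So the measures $\mu_n$ are tight, and it suffices to prove that $d^{-n}[\mathcal P_n=0]$ converges as a current on $\C$. There are three cases.

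\smallskip
\noindent\emph{Case 1: $\Gamma$ is a tree.}
Then every $\Gamma_n$ is a tree, $\mathcal P_n=q(q-1)^{N_n-1}$, and $\mu=\delta_1$.

\smallskip
\noindent\emph{Case 2: $X_q$ and $Y_q$ have a nonconstant common factor in $\C(q)[z,w]$.}
By Gauss's lemma, $\tilde f_q=C_q\cdot g_q$, where $C_q$ is a form and $g_q$ is a pair of forms of degree $d_0<d$, all with coefficients in $\C[q]$. Put $A_n^*:=g_q^n(A)$. Then $A_n=c_nA_n^*$, where
\[
c_0=1,\qquad c_{n+1}=c_n^d\,C_q(A_n^*).
\]
By \eqref{eq:chrom}, $\mathcal P_n=c_n\cdot q\,(A_n^*\wedge B)$, so neither factor is the zero polynomial. Since $\deg_qA_{n+1}^*\le d_0\deg_qA_n^*+O(1)$, the second factor has $o(d^n)$ zeros. Since $c_n^d$ divides $c_{n+1}$, the measures $d^{-n}[c_n=0]$ increase with $n$. Their masses are at most $N_n/d^n$, which is bounded, so they converge.

\smallskip
\noindent\emph{Case 3: $\Gamma$ is not a tree, and $X_q,Y_q$ are coprime.}
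Then $f_q(y):=X_q(y,1)/Y_q(y,1)$ is an algebraic family of degree $d$ over $V=\PP^1$. One coefficient of $X_q$ equals $1$, so $\tilde f_q$ is a lift of this family over $\C$. Take the marked points $a=0$ and $b=1-q$. Hypothesis (i) holds by \eqref{eq:chrom}.

If (ii) failed, $b$ would have a single preimage under $f_q$ for all but finitely many $q$. For those $q$ we would have
\[
\mathcal Z(q,y)=(y-\gamma(q))^d ,
\]
and the coefficient of $y^{d-1}$ shows that $\gamma$ is a polynomial. Setting $y=1$ gives $q^{v-1}=(1-\gamma(q))^d$, so $d$ divides $v-1$. But a connected graph with $d\le v-1$ is a tree. So (ii) holds, and Theorem C together with \eqref{eq:chrom} gives
\[
\mu_n\to\alpha\,\tilde T_a\qquad\text{on }\C .
\]
This completes the proof of Theorem A. \qed

\section{Examples}\label{sec:ex}

\subsection{Diamond lattices}
For the $k$-fold diamond with $k\ge2$,
\[
\tilde f_q=\big((z^2+(q-1)w^2)^k,\ (2zw+(q-2)w^2)^k\big).
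\]
This falls under Case 3, so on $\C\setminus\{0\}$ the measure $\mu$ is a constant multiple of $T_a$. Chio and Roeder combine this identification with a theorem of McMullen \cite{McM} to show that $\supp\mu$ has Hausdorff dimension two \cite[Theorem B]{CR}. We do not reprove that deduction, which applies unchanged.

\subsection{Triangles}
For the triangle,
\[
\tilde f_q=\big(z(z^2+(q-1)w^2),\ w(2zw+(q-2)w^2)\big),\qquad A_n=\big(0,(q-2)^{(3^n-1)/2}\big).
\]
This is the passive case of Theorem C. We have $\tilde T_a=\frac12\delta_2$ on $\C$ and $\alpha=2$, so $\mu=\delta_2$, as found in \cite{CR}.

\subsection{Bowties}
Join two triangles at a vertex, and mark one other vertex in each. This graph is not $2$-connected, so \cite[Theorem A]{CR} does not cover it. Its map $\tilde f_q$ is the map of the triangle followed by $(z,w)\mapsto(z^2+(q-1)w^2,\ 2zw+(q-2)w^2)$. Both maps have nonzero resultant for generic $q$, so Case 3 applies and $\mu=\frac53\tilde T_a$ on $\C$.

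\end{document}
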